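# Probabilistic model checking without breakpoints, and the exact size of good-for-MDP automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Li, Schewe, Turrini and Zhang showed that subset and breakpoint constructions suffice to analyse a Markov decision process (MDP) against a generalised Büchi automaton with $n$ states and $k$ acceptance sets. Their cost in the automaton is $O(k3^n)$. We show that the subset construction alone suffices. This lowers the exponential factor to $2^n$, which is optimal under the strong exponential time hypothesis.

We also determine exactly what can be achieved by translating the automaton. The worst-case size of an equivalent good-for-MDP Büchi automaton is $3^n-2^n+(k-1)n2^{n-1}$. The worst-case size of the deterministic part of an equivalent limit-deterministic Büchi automaton is $k(3^n-2^n)$.

## 1. Introduction

Let $B$ be a nondeterministic generalised Büchi automaton (NGBA) with $n$ states and $k\ge1$ acceptance sets, and let $M$ be a finite MDP. Write $\mathrm{val}(M,B)$ for the supremum, over all strategies, of the probability that $M$ emits a word of $L(B)$. Throughout, acceptance is on transitions and automata may be incomplete.

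### Previous results

Building on Courcoubetis and Yannakakis [2], Hahn et al. [1] reduce the computation of $\mathrm{val}(M,B)$ to reachability in the product of $M$ with the subset automaton of $B$. To find the target set, they use a breakpoint automaton with $k(3^n-2^n)$ states. Their time bound is $O(|S|^2k3^n)$ for a Markov chain with state set $S$, and they extend the method to MDPs. The breakpoint automaton is the deterministic part of a limit-deterministic Büchi automaton (LDBA) equivalent to $B$.

Good-for-MDP (GFM) automata, introduced in [3], are the automata whose product with any MDP gives the correct value. The *slim* automata of [3] are GFM and have $3^n-2^n$ states when $k=1$. Later work optimises semi-determinisation in practice [5] and extends it to other acceptance conditions [6].

To my knowledge, $O(k3^n)$ has remained the best general bound, both for these automata and for finding the target set in an MDP. The best lower bound I know for GFM automata is $\Omega(2^n)$, due to Schewe and Tang [4].

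### New results

Let $\widehat M$ be the product of $M$ with the subset automaton of $B$.

**Theorem 1 (subsets suffice).** Let $M$ have $m$ edges. One can compute a set $U$ of states of $\widehat M$ such that $\mathrm{val}(M,B)$ equals the maximal probability of reaching $U$ in $\widehat M$. After reading the input, this takes one maximal end-component decomposition of $\widehat M$ and $O(kn^2m2^n)$ further time. In particular:

- $U$ can be computed by a zero-error randomised algorithm in expected time $km2^n\,\mathrm{poly}(n,\log m)$. The same bound holds for deciding whether $\mathrm{val}(M,B)>0$ and whether $\mathrm{val}(M,B)=1$.
- $U$ can be computed deterministically in time $O(kn^2m2^n+(m2^n)^{3/2})$. For Markov chains the second term is absent.

Since $2^{3/2}<3$, both algorithms improve the exponential base. For Markov chains, recurrence tests based on subset constructions go back to [2], so the substance of Theorem 1 is the MDP case. The final numerical reachability computation is the same as in [1], and we do not speed it up.

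**Theorem 2 (exact state complexity).** Let $n\ge2$ and $k\ge1$. Over all NGBAs with $n$ states and $k$ acceptance sets, the following worst-case sizes are exact.

- **(a)** A smallest equivalent GFM Büchi automaton has $3^n-2^n+(k-1)\,n\,2^{n-1}$ states.
- **(b)** For $k=1$, a smallest equivalent GFM automaton has $3^n-2^n$ states, even if it may use an arbitrary Muller condition on transitions.
- **(c)** The smallest deterministic part of an equivalent LDBA has $k(3^n-2^n)$ states.

The lower bounds use an automaton with one initial state and $k+3$ letters. Those in (a) and (b) hold even for equivalent automata that are only required to accept with positive probability on Markov chains of value $1$.

All three lower bounds are new, as is the upper bound in (a) for $k\ge2$. That upper bound replaces $O(k3^n)$ by $O(3^n+kn2^n)$. The upper bounds in (b) and (c) are those of [3] and [1], which are therefore exactly optimal. Part (b) also shows that the running time of Theorem 1 cannot be obtained by building a smaller GFM automaton.

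**Theorem 3 (base 2 is optimal).** Assume the strong exponential time hypothesis (SETH). For no $\varepsilon\in(0,1)$ can one distinguish $\mathrm{val}(M,B)=0$ from $\mathrm{val}(M,B)=1$ in time $(2-\varepsilon)^n\,\mathrm{poly}(|M|+|B|)$. This holds even when $M$ is a Markov chain and $k=1$.

For the related problem of NFA universality, [11] excludes time $O^*(2^{n/(2+\varepsilon)})$ under SETH.

### Ideas taken from elsewhere

Lemma 5 is a form of the classical argument behind semi-determinisation [1, 2]. The token graph of Section 3 uses the augmented subset construction, as in [9]. The accepting transitions of Section 4 adapt the promotion step of slim automata [3]. Resolving nondeterminism by repeated attempts appears in [3, 4]. The witness automaton of Section 5 is in the spirit of full automata [10]. Encoding variables in groups is a standard device in SETH reductions [13].

## 2. Preliminaries

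### Automata

Write $B=(\Sigma,Q,I,\Delta,F_1,\dots,F_k)$, where $\emptyset\neq I\subseteq Q$ and $F_j\subseteq\Delta\subseteq Q\times\Sigma\times Q$. Transitions in $F_j$ have *colour* $j$. An infinite path is *accepting* if it sees every colour infinitely often. A *run* is a path starting in $I$.

For $X\subseteq Q$, let $\delta(X,w)$ be the set of states reachable from $X$ on the word $w$. Let $\delta_j(X,\sigma)$ be the set of states reachable from $X$ by a $\sigma$-transition of colour $j$. We write $w[i,i')$ for the factor of $w$ at positions $i,\dots,i'-1$.

A finite path is *complete* if it contains transitions of colours $1,\dots,k$ at strictly increasing positions. It is *$j$-free* if it has no transition of colour $j$.

A Büchi automaton is an NGBA with $k=1$. In a *Muller* automaton, acceptance is an arbitrary condition on the set of transitions taken infinitely often. An *LDBA* is a Büchi automaton with a set $D$ of states, its *deterministic part*, such that:

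- no transition leaves $D$;
- each state of $D$ has at most one successor per letter;
- all accepting transitions lie within $D$.

**Lemma 4.** Let $w=w_0w_1\cdots$, where the $w_i$ are nonempty finite words. Let $Y_0,Y_1,\dots$ be nonempty sets with $Y_{i+1}\subseteq\delta(Y_i,w_i)$. Suppose that, for infinitely many $i$, every state of $Y_{i+1}$ ends a complete path on $w_i$ from $Y_i$. Then $w$ labels an accepting path from $Y_0$.

*Proof.* For each $i$ and each state of $Y_{i+1}$, choose one incoming path on $w_i$ from $Y_i$, complete whenever possible. These choices define an infinite forest with finite levels. By König's lemma it has an infinite branch, and this branch is accepting. ∎

### MDPs

An MDP has a finite state set $S$, an initial state $s_0$, and a nonempty finite set of actions at each state. An action $\alpha$ at $s$ determines a distribution on $\Sigma\times S$. An *edge* is a tuple $(s,\alpha,\sigma,s')$ of positive probability; it emits $\sigma$. A Markov chain has one action per state. Strategies may use history and randomisation.

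The *subset MDP* $\widehat M$ has states $S\times2^Q$ and initial state $(s_0,I)$. For each $Y\subseteq Q$, an edge $(s,\alpha,\sigma,s')$ of $M$ induces an edge from $(s,Y)$ to $(s',\delta(Y,\sigma))$, with the same action, letter and probability. Thus $\widehat M$ has $m2^n$ edges. A play of $M$ from $s$ lifts uniquely to a play of $\widehat M$ from any $(s,Y)$.

An *end component* (EC) is a nonempty strongly connected set of edges that contains, with each edge, all edges having the same source and action. Maximal end components (MECs) are vertex-disjoint, and each EC lies in one. To *play uniformly* in an EC is to choose uniformly among its actions at the current state.

We use the conditional Borel–Cantelli lemma in the following form. If successive trials each succeed with conditional probability at least $p>0$, then almost surely there are either finitely many trials or infinitely many successes. It has two standard consequences [12, Chapter 10].

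- Under every strategy, the edges taken infinitely often almost surely form an EC.
- Uniform play in an EC almost surely traverses each finite path of that EC infinitely often.

We also use the fact that maximal reachability probabilities in finite MDPs are attained [12].

For an MDP with $N$ edges, the MECs and the almost-sure reachability set can be computed in expected time $N\,\mathrm{polylog}\,N$ [7]. The MECs can be computed deterministically in time $O(N^{3/2})$ [8]. In a Markov chain they are the bottom strongly connected components (SCCs), which can be found in linear time.

### GFM automata

A *controller* for $M$ and an automaton $G$ chooses an initial state of $G$ and the actions of $M$. After each edge, it chooses a transition of $G$ on the emitted letter, using only the history. It loses if no transition is available.

The automaton $G$ is *GFM* if, for every finite MDP $M$, the supremum over controllers of the probability of producing an accepting run equals $\mathrm{val}(M,G)$. This supremum never exceeds $\mathrm{val}(M,G)$.

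## 3. Subsets suffice

Call a finite word $w$ *productive for* $Y\subseteq Q$ if it can be written $w=uv$ so that some complete path on $u$ leads from a state of $Y$ to a state $q$ with
$$\delta(q,v)=\delta(Y,w)\neq\emptyset.$$

**Lemma 5.** Let $w\in L(B)$. There are a time $t$ and a state $p\in\delta(I,w[0,t))$ with the following property. For every $i\ge t$, some factor $w[i,i')$ is productive for $\delta(p,w[t,i))$.

*Proof.* Let $\rho_0\rho_1\cdots$ be an accepting run. For $i\ge t$ put $Y^t_i=\delta(\rho_t,w[t,i))$. These sets are nonempty, and $Y^{t'}_i\subseteq Y^t_i$ for $t\le t'\le i$. If equality holds for some $i$, it holds for all larger $i$. In that case, say that $t'$ *merges* with $t$.

There is a $t$ with which every $t'\ge t$ merges. Otherwise we could choose $t_0<\dots<t_n$ with no consecutive pair merging. Then $Y_i^{t_0}\supsetneq\dots\supsetneq Y_i^{t_n}\neq\emptyset$ for $i\ge t_n$, which is impossible in a set of size $n$.

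Fix such a $t$ and put $p=\rho_t$. Given $i\ge t$, choose $t'>i$ such that the run is complete between times $i$ and $t'$. Then choose $i'\ge t'$ with $Y^{t'}_{i'}=Y^t_{i'}$. Since $\rho_i\in Y^t_i$, the choices $u=w[i,t')$, $v=w[t',i')$ and $q=\rho_{t'}$ show that $w[i,i')$ is productive for $Y^t_i$. ∎

In an EC of $\widehat M$, the subset components are either all empty or all nonempty. In the latter case call the EC *live*.

A *certificate* in an EC is a path of that EC, starting at some $(s,Y)$, whose label is productive for $Y$. An EC with a certificate is live. Define
$$U_0=\{(s,R):\ \text{for some }Y\subseteq R,\ (s,Y)\text{ lies in an EC with a certificate}\}.$$

**Lemma 6.** Under every strategy, almost every play that emits a word of $L(B)$ has a lift from $(s_0,I)$ that visits $U_0$.

*Proof.* For each time $t$ and each $p\in Q$, lift the suffix of the play starting at time $t$ from the state $(s_t,\{p\})$. There are countably many such lifts. So, almost surely, in each of them the edges taken infinitely often form an EC.

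Consider a play with this property whose word $w$ is accepted, and take $t,p$ from Lemma 5. From some time $i$ on, the corresponding lift uses only edges of an EC $E$. By Lemma 5, $E$ contains a certificate. Since $\delta(p,w[t,i))\subseteq\delta(I,w[0,i))$, the lift from $(s_0,I)$ is in $U_0$ at time $i$. ∎

Searching forwards for a certificate means tracking two nested sets, which costs $3^n$. We instead work backwards, one automaton state at a time.

For a live EC $E$, define the *token graph* $\mathrm{Tok}(E)$ as follows.

- Its vertices are the triples $(s,Y,q)$ with $(s,Y)$ a state of $E$ and $q\in Y$.
- Each $\sigma$-edge $(s,Y)\to(s',Y')$ of $E$, together with a transition $(q,\sigma,q')\in\Delta$ with $q\in Y$, gives an edge $(s,Y,q)\to(s',Y',q')$. This edge carries the colours of the transition.

Along any path of $\widehat M$, the last subset is the image of the first. This gives the *backward lifting property*: if a path of $E$ ends in $(s',Y')$ and $q'\in Y'$, then it is the projection of a path of $\mathrm{Tok}(E)$ ending in $(s',Y',q')$.

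A *source SCC* of a graph is an SCC with no incoming edge from outside. Call a live EC $E$ *good* if every source SCC of $\mathrm{Tok}(E)$ contains edges of all $k$ colours.

Equivalently, $E$ is good if every vertex of $\mathrm{Tok}(E)$ ends a complete path. Indeed, every vertex is reachable from a source SCC, and a path ending in a source SCC lies entirely within it.

**Lemma 7.**

1. An EC with a certificate is good.
2. Uniform play from a state $(s,Y)$ of a good EC almost surely emits a word that labels an accepting path from $Y$.

*Proof.* (1) Let the certificate end in $(s',Y')$. By productivity, every vertex $(s',Y',q')$ ends a complete path of the token graph. Every state of the EC is reachable from $(s',Y')$. By backward lifting, every vertex of the token graph is therefore reachable from some $(s',Y',q')$. So every vertex ends a complete path.

(2) Fix a state $(s',Y')$ of the good EC $E$. Let $\pi$ be a path of $E$ ending there. Say that $\pi$ *covers* $q\in Y'$ if $\pi$ is the projection of a complete path of $\mathrm{Tok}(E)$ ending in $(s',Y',q)$. By backward lifting, prepending a path of $E$ to $\pi$ keeps all covered states covered.

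Suppose that $q$ is not covered. Lift $\pi$ backwards from $(s',Y',q)$. The first vertex of this lift ends a complete path, because $E$ is good. After we prepend the projection of that complete path to $\pi$, the state $q$ is covered too.

Starting from the empty path, at most $n$ such steps give a path $\pi$ that covers all of $Y'$. Uniform play almost surely traverses $\pi$ infinitely often. Cut the play into pieces, infinitely many of which equal $\pi$, and apply Lemma 4. ∎

**Proof of Theorem 1.** Define
$$U=\{(s,R):\ \text{for some }Y\subseteq R,\ (s,Y)\text{ lies in a good MEC}\}.$$
A certificate in an EC is also a certificate in the surrounding MEC. Hence $U_0\subseteq U$ by Lemma 7(1). By Lemma 6, $\mathrm{val}(M,B)$ is at most the maximal probability of reaching $U$.

Conversely, play optimally for reaching $U$. On arrival in $(s,R)\in U$, choose $Y\subseteq R$ with $(s,Y)$ in a good MEC, and play uniformly in that MEC from $(s,Y)$. Every state of $Y$ is reachable from $I$ on the word emitted so far. By Lemma 7(2), the whole word is almost surely accepted. This proves the equality.

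We now bound the time.

- Building $\widehat M$ takes $O(n^2m2^n)$ time.
- The token graphs of all live MECs together have $O(n^2m2^n)$ vertices and edges. Finding their source SCCs and checking the colours takes $O(kn^2m2^n)$ time.
- The upward closure defining $U$ takes $O(n|S|2^n)$ time, by adding one element at a time.

Finally, the value is positive exactly when $U$ is reachable, and it is $1$ exactly when $U$ can be reached almost surely. The stated bounds follow from the algorithms recalled in Section 2. ∎

## 4. A smaller GFM automaton

We prove the upper bound of Theorem 2(a). The automaton first collects all colours along one guessed path. Only then does it track a second set of states.

### Construction

The states of $G_B$ are the triples $(R,X,j)$ with $\emptyset\ne X\subseteq R\subseteq Q$ of the following three kinds. We call $j$ the *level*.

| Level | Condition | Number of states |
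|---|---|---|
| $j=0$ | $X=R$ | $2^n-1$ |
| $0<j<k$ | $X$ is a singleton | $(k-1)n2^{n-1}$ |
| $j=k$ | $X\neq R$ | $3^n-2^{n+1}+1$ |

The total is $3^n-2^n+(k-1)n2^{n-1}$. Write $[R]$ for $(R,R,0)$. The initial state is $[I]$.

A *$\sigma$-move* from $(X,j)$ leads to one of the following pairs:

- $(\{q\},j+1)$ with $q\in\delta_{j+1}(X,\sigma)$, if $j<k$;
- $(\{q\},j)$ with $q\in\delta(X,\sigma)$, if $0<j<k$;
- $(\delta(X,\sigma),k)$, if $j=k$ and this set is nonempty.

Put $R'=\delta(R,\sigma)$. If $R'=\emptyset$, the state $(R,X,j)$ has no $\sigma$-transition. Otherwise it has the following ones.

- **Reset:** go to $[R']$.
- **Continue:** for a $\sigma$-move to $(X',j')$, go to $(R',X',j')$, provided that this is a state.
- **Accept:** for a $\sigma$-move to $(X',k)$, go to $[X']$.

A transition is accepting exactly when the last rule produces it.

### Soundness

Consider a finite run of $G_B$. Let $[Y]$ be the state just after its last accepting transition, or the initial state if there is none. Let $v$ be the word read since then, and let $(R,X,j)$ be the current state.

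By induction on $v$, we have $R=\delta(Y,v)$, and every state of $X$ ends a path on $v$ from $Y$ that sees colours $1,\dots,j$ at increasing positions. So if the next transition is accepting and leads to $[X']$, every state of $X'$ ends a complete path from $Y$. Lemma 4 gives $L(G_B)\subseteq L(B)$.

### Completeness

**Lemma 8.** Let $w$ be productive for $Y$, and let $Y\subseteq R$. Then $G_B$ has a path on $w$ from $[R]$ that contains an accepting transition and ends at level $0$. After each prefix $w'$ of $w$, the first component of its state contains $\delta(Y,w')$.

*Proof.* Take $w=uv$, the complete path on $u$, and its last state $q$ from the definition of productivity. On that path, designate transitions of colours $1,\dots,k$ at increasing positions.

Use resets before the first designated transition. Then follow the path with singleton moves, raising the level at each designated transition. At level $k$, use the unique move. This move exists: while $u$ is read, the second component contains the current state of the path, and after a prefix $uv'$ it contains $\delta(q,v')\ne\emptyset$.

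Take the accepting transition at the first prefix $w'$ whose move leads to a pair $(X',k)$ with $X'\supseteq\delta(Y,w')$. By productivity, this happens no later than $w'=w$.

For earlier moves, use the continue rule. This is legal at level $k$, because the first component contains the current image of $Y$ and the second does not. After accepting, use resets. ∎

Let $w\in L(B)$, and take $t,p$ from Lemma 5. Use resets up to time $t$. Then apply Lemma 8 to consecutive productive factors, keeping $\delta(p,w[t,i))$ inside the first component at each time $i$. This gives an accepting run. Hence $L(G_B)=L(B)$.

### The GFM property

Fix $M$. The controller plays optimally for reaching $U_0$ in $\widehat M$, using only resets in $G_B$. By Lemma 6, it reaches $U_0$ with probability at least $\mathrm{val}(M,B)$. It remains to accept almost surely from there.

On reaching $(s,R)\in U_0$, the controller chooses $Y\subseteq R$ such that $(s,Y)$ lies in an EC $E$ with a certificate $\pi$. It plays uniformly in $E$ from $(s,Y)$. It maintains the invariant that the first component of the state of $G_B$ contains the current subset of the play in $E$.

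The controller starts an *attempt* whenever the play is at the first state of $\pi$, the automaton is at level $0$, and no attempt is in progress. During an attempt, it follows the path given by Lemma 8 for as long as the previous edges and the current letter agree with $\pi$. On a deviation it resets and ends the attempt. Outside attempts it uses resets. All these choices preserve the invariant.

Attempts have bounded length, and the first state of $\pi$ is almost surely visited infinitely often. So there are almost surely infinitely many attempts. Each follows all of $\pi$ with the same positive conditional probability, and then takes an accepting transition. The run is therefore almost surely accepting, and $G_B$ is GFM. ∎

This controller never uses the target of the current MDP edge when choosing an automaton transition. So the result also holds when letters label states or state-action pairs and the transition must be chosen together with the action.

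## 5. Exact lower bounds

### 5.1 The witness automaton

Let $B=B_{n,k}$ have $Q=\{1,\dots,n\}$, $I=\{1\}$, and the following letters.

- $\mathtt a$ and $\mathtt b$ act as the permutations $(1\,2\,\cdots\,n)$ and $(1\,2)$.
- $\mathtt d$ has the transitions $1\to1$, $1\to2$, and $q\to q$ for $q\ge3$. State $2$ has no successor.
- $\mathtt c_j$, for $1\le j\le k$, acts as the identity.

Set $F_j=\{(1,\mathtt c_j,1)\}$. Under each letter, each state has exactly one predecessor. Thus $B$ is *backward deterministic*: a finite path is determined by its label and its last state.

Fix $r\in\{1,\dots,n\}$ and put $R=\{1,\dots,r\}$. We will count states of the target automaton separately for each $r$, and show that the sets counted are disjoint.

The letters $\mathtt a,\mathtt b$ generate all permutations of $Q$. Choose $h\in\{\mathtt a,\mathtt b\}^+$ that induces the identity and such that every permutation is induced by some prefix of $h$. Put $W=h^{kn+1}$.

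For each permutation $\pi$ fixing $Q\setminus R$ pointwise, choose $g_\pi\in\{\mathtt a,\mathtt b\}^*$ inducing it, with $g_{\mathrm{id}}$ empty. Define two kinds of *blocks*:

- the *plain* blocks are the words $g_\pi W$ and, if $r\ge2$, the word $\mathtt dW$;
- the *marked* blocks are the words $\mathtt c_jW$.

A *plain word* is a finite sequence of plain blocks. We will use three immediate facts.

- Each block maps $R$ onto $R$.
- A path on a block that starts outside $R$ ends outside $R$ and sees no colour.
- Only the first letter of a block can differ from $\mathtt a$ and $\mathtt b$.

If $\emptyset\ne X\subsetneq R$, we can permute $R$ so that the image of $X$ contains $1$ but not $2$. Applying $\mathtt d$ then increases its size by one. Hence for each $q\in R$ there is a plain word $y_q$ with
$$\delta(q,y_q)=R.$$
By backward determinism, every path on $y_q$ that ends in $R$ starts in $q$.

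**Lemma 9.** Fix a colour $j$ and a word $u$ with $\delta(I,u)=R$. For each $i\ge0$, let $w_i$ be a nonempty word with $\delta(R,w_i)=R$ that labels a $j$-free path ending in $q_i\in R$. Then
$$u\,w_0\,y_{q_0}\,w_1\,y_{q_1}\cdots\notin L(B).$$

*Proof.* Every run is in $R$ after each displayed factor. It is therefore in $q_i$ just before $y_{q_i}$. By backward determinism, it follows the given $j$-free path on $w_i$. Plain words have no colours, so the run never sees colour $j$ after $u$. ∎

### 5.2 The Markov chains

For a plain word $V$, define a finite Markov chain $C(r,V)$. It first emits $y_1$, and then emits blocks forever according to the following rule.

- If the sequence of blocks emitted so far ends with $V$, the next block is uniform among all blocks.
- Otherwise, the next block is uniform among the plain blocks.

Each block is drawn on its first edge, so it is unknown to a controller until the previous block has been read. For parts (a) and (b) of Theorem 2 we take $V$ empty. For part (c), $V$ is chosen in Section 5.6.

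This chain has value $1$. Indeed, at every block boundary after the initial $y_1$, the sequence
$$V(\mathtt c_1W)y_1\;V(\mathtt c_2W)y_1\cdots V(\mathtt c_kW)y_1$$
comes next with probability bounded away from zero. A path on this word that ends in $R$ is in state $1$ before each $y_1$. It is thus in state $1$ when it reads each $\mathtt c_j$, so it is complete. Lemma 4 now applies almost surely.

Let $G$ be a Muller automaton with $L(G)=L(B)$. Our only further assumption is:

> **(H)** Some controller produces an accepting run of $G$ on $C(r,V)$ with positive probability.

A GFM automaton satisfies (H). So does every equivalent LDBA, for any $V$. To see this, note that an accepting run of an LDBA is a finite path into $D$ followed by the deterministic continuation. There are countably many such finite paths, and almost every emitted word is accepted. So one fixed finite path begins an accepting run with positive probability, and the controller can follow it.

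### 5.3 The recurrent part of an accepting run

At each block boundary, every plain block has conditional probability bounded away from zero. Hence the following holds almost surely: if the run is in a state $z$ at infinitely many boundaries, then it reads every plain block from $z$ infinitely often. By (H), we can fix an accepting run $\rho$ with this property.

A *segment* is a path of $G$ labelled by one block. It is plain or marked according to its block. Let $T$ be the set of segments that $\rho$ uses infinitely often between consecutive boundaries. Let $Z$ be the set of their endpoints, and let $G_T$ consist of all their states and transitions. A *$T$-walk* is a concatenation of segments of $T$.

There are finitely many segments, so $\rho$ eventually uses only those in $T$. We obtain:

- **(T1)** Any two states of $Z$ are joined by a $T$-walk. The transitions of $G_T$ are exactly those that $\rho$ takes infinitely often.
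- **(T2)** Every plain word labels a $T$-walk from every $z\in Z$.
- **(T3)** $T$ contains a marked segment, because the word of $\rho$ is in $L(B)$. Every marked segment in $T$ starts at the end of a $T$-walk labelled $V$.

For each $z\in Z$, a suitable prefix of $\rho$ gives a word $u_z$ that leads from an initial state of $G$ to $z$ and satisfies $\delta(I,u_z)=R$.

For a reachable state $x$ of $G$, define
$$\mathrm{supp}(x)=\bigcap\{\delta(I,u):\ u\text{ leads from an initial state of }G\text{ to }x\}.$$
This set depends only on $G$ and $x$, and not on $r$.

**Lemma 10.** Every state $x$ of $G_T$ has $|\mathrm{supp}(x)|=r$, and $\mathrm{supp}(z)=R$ for $z\in Z$. Every transition $(x,\sigma,x')$ of $G_T$ satisfies $\mathrm{supp}(x')=\delta(\mathrm{supp}(x),\sigma)$.

*Proof.* Consider any time in the final part of $\rho$ that uses only segments of $T$. Let $x$ be the current state, and let $X$ be the image of $I$ under the word read so far. All the claims follow once we show $\mathrm{supp}(x)=X$. The inclusion $\mathrm{supp}(x)\subseteq X$ holds by definition.

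Let $v$ be the rest of the current block, taken to be empty at a boundary. It induces a permutation that maps $X$ onto $R$. Let $p\in X$, and let $q\in R$ be its image.

From $x$, follow $\rho$ on $v$. Then follow a $T$-walk on $y_q$, which exists by (T2). From its endpoint, follow a suffix of $\rho$ that starts at a boundary, with label $\beta$. This is an accepting path of $G$.

Thus $uvy_q\beta\in L(B)$ for every word $u$ leading to $x$. An accepting run of $B$ on this word must be in $R$ before $\beta$, since otherwise it sees no further colour. So it is in $q$ before $y_q$, and in $p$ before $v$. Hence $p\in\delta(I,u)$, as required. ∎

In particular, the subautomata $G_T$ obtained for different values of $r$ have disjoint state sets.

### 5.4 Sets that the automaton must remember

Let $e\in T$, let $P\subseteq R$, and let $j$ be a colour. For a state $x$ of $G_T$, define $K_j^{e,P}(x)$ as the set of $p\in Q$ for which some word labels both

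- a path of $G_T$ that starts in $x$ and has $e$ as a suffix, and
- a $j$-free path of $B$ from $p$ to a state of $P$.

By Lemma 10 and backward determinism, $K_j^{e,P}(x)\subseteq\mathrm{supp}(x)$. If $(x,\sigma,x')$ is a transition of $G_T$ and $(p,\sigma,p')\in\Delta\setminus F_j$, then
$$p'\in K_j^{e,P}(x')\ \Longrightarrow\ p\in K_j^{e,P}(x).\tag{1}$$

**Lemma 11.**

1. There are $e\in T$ and $z\in Z$ with $K_1^{e,R}(z)=\emptyset$.
2. Suppose that $G$ is a Büchi automaton and $e\in T$ contains an accepting transition. Then there are $z\in Z$ and $q\in R$ such that $K_1^{e,R}(z)=\emptyset$ and $K_j^{e,\{q\}}(z)=\emptyset$ for every $j$.

*Proof.* By Lemma 10, every word that labels a path of $G_T$ between states of $Z$ maps $R$ onto $R$. Such words can therefore be used in Lemma 9.

(1) Suppose not. Then from any $z\in Z$, and for any $e\in T$, there is a path of $G_T$ ending with $e$ whose label also labels a $1$-free path of $B$ to some $q\in R$. Append a $T$-walk on $y_q$.

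Start with $u_z$ for some $z\in Z$, and repeat this construction forever, cycling through all $e\in T$. The resulting run takes exactly the transitions of $G_T$ infinitely often. It is accepting by (T1). Its word is not in $L(B)$ by Lemma 9, a contradiction.

(2) For each $q\in R$, fix a $T$-walk on $y_q$ from the last state of $e$, and call its endpoint $z_q$. For each colour $j$, define a directed graph on $R$ by
$$q\to_jq'\quad\Longleftrightarrow\quad K_j^{e,\{q'\}}(z_q)\neq\emptyset.$$

Suppose that this graph has an infinite walk $q_0\to_jq_1\to_j\cdots$. Let $w_i$ be a word witnessing $q_i\to_jq_{i+1}$. On the word
$$u_{z_{q_0}}\,w_0\,y_{q_1}\,w_1\,y_{q_2}\cdots$$
the automaton $G$ has a run that traverses $e$ infinitely often. This contradicts Lemma 9.

So each of these graphs is acyclic, and in particular has no loops. Choose $q$ with no outgoing edge for $\to_1$, and put $z=z_q$. Then $K_1^{e,R}(z)=\bigcup_{q'\in R}K_1^{e,\{q'\}}(z)=\emptyset$. The absence of loops gives the other equalities. ∎

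### 5.5 Counting states: parts (a) and (b)

For every $e\in T$, (T1) and (T3) give a $T$-walk $\gamma$ that ends with $e$ and whose first segment is its only marked segment. Possibly $\gamma$ consists of $e$ alone. We now make the following choices.

- **If $G$ is a Büchi automaton,** choose $e\in T$ containing an accepting transition, and choose such a walk $\gamma$. The colours play symmetric roles, so rename them to make the mark of $\gamma$ equal to $\mathtt c_1$. Then take $z,q$ from Lemma 11(2).
- **If $G$ is a Muller automaton and $k=1$,** take $e,z$ from Lemma 11(1), and then choose $\gamma$.

Put $P_1=R$, and $P_j=\{q\}$ for $j\ge2$. Abbreviate $K_j=K_j^{e,P_j}$, and set
$$\nu(x)=(|K_1(x)|,\dots,|K_k(x)|).$$
In both cases $\nu(z)=0$. By (1), each transition $(x,\sigma,x')$ of $G_T$ obeys the following rules.

- **(R1)** If $\sigma\in\{\mathtt a,\mathtt b\}$, then $K_j(x')\subseteq\delta(K_j(x),\sigma)$ for all $j$. No coordinate of $\nu$ increases.
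- **(R2)** If $\sigma=\mathtt d$, the same inclusions hold. Each coordinate increases by at most one, and zero coordinates stay zero.
- **(R3)** If $\sigma=\mathtt c_j$, then $K_j(x')\subseteq K_j(x)\cup\{1\}$. Coordinate $j$ increases by at most one, and no other coordinate increases.

Choose a $T$-walk $e_0e_1\cdots e_\ell$ from $z$ that begins with a segment labelled $W$ and ends with $\gamma$. Thus $\ell\ge1$ and $e_\ell=e$.

Let $i<\ell$. Along the suffix $W=h^{kn+1}$ of $e_i$, no coordinate of $\nu$ increases, and the sum of the coordinates is at most $kn$. So $\nu$ is constant along at least one copy of $h$. Fix such a copy and call the value $\nu_i$.

Along this copy, the inclusions in (R1) are equalities. By Lemma 10, the pair $(\mathrm{supp}(x),K_j(x))$ is therefore moved exactly by the permutations that are read. The prefixes of $h$ induce all permutations. Hence every pair $(X,K)$ with $K\subseteq X\subseteq Q$, $|X|=r$ and $|K|=\nu_i(j)$ occurs. The pair is a function of the state $x$, so for every $j$,
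$$\#\{x\in G_T:\nu(x)=\nu_i\}\ \ge\ \binom nr\binom r{\nu_i(j)}.\tag{2}$$

We have $\nu_0=0$. Also define
$$\nu_\ell=(|P_1|,\dots,|P_k|)=(r,1,\dots,1).$$
For $1\le i\le\ell$, the change from $\nu_{i-1}$ to $\nu_i$ obeys the numerical bounds of the rule for the first letter of $e_i$. For $i<\ell$, this holds because all other intervening letters are $\mathtt a$ or $\mathtt b$. For $i=\ell$, we use in addition that $K_j$ at the start of $e$ contains the first state of every $j$-free path on the block of $e$ that ends in $P_j$.

For $\lambda\ge1$, let $t(j,\lambda)$ be the least $i\le\ell$ with $\nu_i(j)\ge\lambda$, if there is one. Coordinates increase by at most one at a time, so $\nu_{t(j,\lambda)}(j)=\lambda$. Moreover, $\nu_{t(j,\lambda)}$ differs from every earlier vector in the sequence.

Let $J$ be any set of pairs $(j,\lambda)$ whose indices $t(j,\lambda)$ exist, are pairwise distinct, and are less than $\ell$. The corresponding vectors and $\nu_0$ are pairwise distinct. Summing (2) gives
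$$|G_T|\ \ge\ \binom nr\Bigl(1+\sum_{(j,\lambda)\in J}\binom r\lambda\Bigr),\tag{3}$$
where $|G_T|$ is the number of states.

We claim that we may take
$$J=\{(1,\lambda):1\le\lambda<r\}\ \cup\ \{(j,1):2\le j\le k\}.$$
The indices $t(1,\lambda)$ for $\lambda<r$ exist, are distinct and are less than $\ell$, because $\nu_\ell(1)=r$.

For $j\ge2$, the index $t(j,1)$ exists because $\nu_\ell(j)=1$. At that index a zero coordinate becomes positive, so the segment is marked $\mathtt c_j$. These indices are therefore distinct from one another. By (R3), they differ from all $t(1,\lambda)$. They also differ from $\ell$, because $e$ is plain or marked $\mathtt c_1$. This proves the claim.

By (3), $|G_T|\ge\binom nr\bigl(2^r-1+(k-1)r\bigr)$. The state sets for different $r$ are disjoint, so
$$|G|\ \ge\ \sum_{r=1}^n\binom nr\bigl(2^r-1+(k-1)r\bigr)=3^n-2^n+(k-1)n2^{n-1}.$$
Together with Section 4, this proves Theorem 2(a) and (b). ∎

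### 5.6 Limit-deterministic automata: part (c)

The upper bound is the semi-determinisation of [1]. It yields an equivalent LDBA whose deterministic part consists of the triples $(X,j,C)$ with $C\subsetneq X\subseteq Q$ and $1\le j\le k$.

For the lower bound, let $G$ be an LDBA for $L(B_{n,k})$ with deterministic part $D$. For a word $v$, write $Dv$ for the set of states reached from $D$ on $v$.

Given $r$, choose a plain word $V$ that minimises $|DV|$. Apply Sections 5.3–5.5 to the chain $C(r,V)$, using the Büchi case. Since $\rho$ is accepting, all states of $G_T$ lie in $D$.

**Lemma 12.** If $x$ is the first state of a marked segment of $T$, then $K_j(x)\in\{\emptyset,R\}$ for every $j$.

*Proof.* By (T3), $x\in DV$. Let $p\in R$. We have $DVy_pV\subseteq DV$, and equality holds by the choice of $V$. Since $D$ is deterministic, $y_pV$ acts on $DV$ as a permutation. Hence some positive power $v=(y_pV)^N$ fixes $x$.

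By (T2) and determinism, $v$ labels a $T$-walk from $x$ to itself. In $B$, the word $v$ has no colours and satisfies $\delta(p,v)=R$. So if $K_j(x)$ is nonempty, repeated use of (1) gives $p\in K_j(x)$. ∎

We show that (3) now applies to the larger set
$$J=\{(1,\lambda):1\le\lambda<r\}\ \cup\ \{(j,\lambda):2\le j\le k,\ 1\le\lambda\le r\}.$$

*The indices exist and are less than $\ell$.* For colour $1$ this was shown above. Let $j\ge2$, and let $e_{\ell'}$ be the first segment of the final walk $\gamma$, so that $1\le\ell'\le\ell$.

The letter $\mathtt c_j$ does not occur in $\gamma$. Tracing $q$ backwards through its label shows that $K_j$ is nonempty at the start of $e_{\ell'}$. By Lemma 12 it equals $R$ there. By (R1), $\nu_{\ell'-1}(j)=r$. Hence $t(j,\lambda)\le\ell'-1<\ell$ for all $\lambda\le r$.

*The indices are distinct.* Let $i=t(j,\lambda)$ with $(j,\lambda)\in J$. Since $\nu_i\ne0$, one of $e_1,\dots,e_i$ is marked. Let $e_{i'}$ be the last such segment.

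By minimality of $i$, we have $\nu_{i'-1}(j)<\lambda\le r$. By (R1) and Lemma 12, $K_j$ is empty at the start of $e_{i'}$. Since $\nu_i(j)>0$, the mark of $e_{i'}$ must be $\mathtt c_j$. So $i$ determines $j$, and it then determines $\lambda=\nu_i(j)$.

Now (3) gives
$$|G_T|\ \ge\ \binom nr\bigl(1+(2^r-2)+(k-1)(2^r-1)\bigr)=k\binom nr(2^r-1).$$
Summing over $r$ yields $|D|\ge k(3^n-2^n)$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

SETH implies that, for every $\eta>0$, satisfiability of a CNF formula $\varphi$ with $N$ variables cannot be decided in time $2^{(1-\eta)N}\mathrm{poly}(|\varphi|)$. We reduce from this problem. We may assume that $\varphi$ has no empty clause.

Fix a constant $b\ge1$ and put $g=\lfloor\log_2\binom{2b}{b}\rfloor$. Since $4^b/(2b+1)\le\binom{2b}b\le4^b$, we have $2b/g\to1$ as $b\to\infty$.

Split the variables into $\lceil N/g\rceil$ groups of size at most $g$. For each group, encode its assignments $\theta$ injectively by $b$-element sets $\mathrm{code}(\theta)\subseteq\{1,\dots,2b\}$. No code contains a different code.

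**The automaton.** It has an initial state $\iota$, a state $f$, and a state $(i,p)$ for each group $i$ and each $1\le p\le2b$. Thus $n=2b\lceil N/g\rceil+2$. All transitions are accepting. For each group $i$ and each assignment $\theta$ to it there are two letters, and there is one further letter $\#$.

- On $\mathsf{set}_{i,\theta}$, every state has a self-loop. In addition, $\iota\to(i,p)$ for each $p\in\mathrm{code}(\theta)$.
- On $\mathsf{test}_{i,\theta}$, every state has a self-loop. In addition, $(i,p)\to f$ for each $p\notin\mathrm{code}(\theta)$.
- On $\#$, the only transition is $f\to\iota$.

**The Markov chain.** It repeats the following round independently forever.

1. For each group $i$, it emits $\mathsf{set}_{i,\theta_i}$ for a uniformly random assignment $\theta_i$.
2. For each clause, it emits $\mathsf{test}_{i,\theta}$. Here $(i,\theta)$ is uniform among the pairs for which $\theta$ makes some literal of that clause true.
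3. It emits $\#$.

For fixed $b$, both objects can be built in time polynomial in $|\varphi|$.

Starting from $\{\iota\}$, the state $f$ is reached during a round exactly when some emitted test $(i,\theta)$ satisfies $\mathrm{code}(\theta_i)\not\subseteq\mathrm{code}(\theta)$. This is equivalent to $\theta\ne\theta_i$. If there is such a test, the reachable set after the round is $\{\iota\}$. Otherwise it is empty.

If $\varphi$ is unsatisfiable, every round contains such a test, so the value is $1$. If $\varphi$ is satisfiable, each round has the same positive probability of containing none. All runs then die almost surely, so the value is $0$.

Given $\varepsilon\in(0,1)$, choose $b$ with $(2b/g)\log_2(2-\varepsilon)<1$. An algorithm as in Theorem 3 would then decide satisfiability in time $2^{(1-\eta)N}\mathrm{poly}(|\varphi|)$ for some $\eta>0$, contradicting SETH. ∎

The reduction is deterministic, so the randomised form of SETH excludes randomised algorithms in the same way.
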